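\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Ec{\mathcal{E}}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\d{\partial}
\def\ol{\overline}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}

\title{A length--area approach to the external boundary of $M_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a quadratic rational map have a critical cycle of period two whose immediate basin
contains the second critical point in its boundary.
Timorin's theorem states that the Julia set is locally connected and that an explicit
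two-sided lamination models the map.
We give a short, self-contained proof.
Area estimates in the Fatou set replace the parameter puzzle, the tableaux
and the search for non-degenerate annuli.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The family $V_2$}
Apart from $1/z^2$, every quadratic rational map with a critical point of period two
is conjugate to
$$
f(z)=f_a(z)=\frac{a}{z^2+2z},\qquad a\ne 0.
$$
The critical cycle is $\{\infty,0\}$, and the free critical point is $-1$.
Let $\Omega_0$ and $\Omega_\infty$ be the Fatou components of $0$ and $\infty$,
let $\Omega$ be their union, and let $J$ be the Julia set.
We study the maps with $-1\in\d\Omega$.
They appear in \cite{T} as the non-parabolic points on the external boundary of $M_2$,
the counterpart of the Mandelbrot set in this family.

\subsection{Two-sided laminations}
Identify the unit circle with $\R/\Z$, so that $1/z^2$ acts on it as $x\mapsto -2x$.
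For $0<x_0<1/2$, put $\sigma_0=(x_0,x_0+1/2)$.
The $n$-th preimage of $\sigma_0$ consists of $2^n$ arcs, the {\em pullbacks of depth $n$}.
Join the ends of each pullback by a hyperbolic geodesic, its {\em bridge},
drawn inside the circle for even $n$ and outside for odd $n$.
If the bridges are pairwise disjoint, we say that the lamination $2L(x_0)$ {\em exists}.
Its {\em leaves} are the bridges, and its {\em gaps} are the regions into which they cut the two disks.

A {\em lamination map} is a continuous extension $s$ of $x\mapsto-2x$ to the sphere
that sends gaps to gaps, and leaves to leaves or points.
The lamination, equipped with $s$, {\em models} $f$ if collapsing every closed leaf
produces a sphere on which $s$ induces a map topologically conjugate to $f$.
The extension $s$ is left unspecified in \cite{T}; we construct it in Subsection \ref{ss_B}.

\subsection{Statement of the main theorems}
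Both results are due to Timorin \cite[Section 1.4]{T}.

\begin{bigthm}\label{A}
If $-1\in\d\Omega$, then $J$ is locally connected.
Moreover, $-1$ lies in $\d\Omega_0$ but not in $\d\Omega_\infty$, and the B\"ottcher
parameterization extends to a homeomorphism $H$ from the closed unit disk onto
$\ol\Omega_0$ conjugating $z^2$ to the second iterate of $f$.
\end{bigthm}

\begin{bigthm}\label{B}
Under the same assumption, write $-1=H(e^{2\pi i\theta_0})$ with $0\le\theta_0<1$, and put
$$
x_0=\sum_{m=1}^\infty\frac{\lfloor(2^m-1)\theta_0\rfloor+1}{2^{2m+1}}.
$$
Then $2L(x_0)$ exists and models $f$.
\end{bigthm}

The further results of \cite{T}, on matings and on parameter rays, are not discussed here.

\subsection{Earlier work and the present proof}
The proof in \cite{T} starts with a study of the exterior hyperbolic component.
A puzzle is carried from there to the boundary by means of parameter wakes, a parameter puzzle,
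and a landing theorem of Aspenberg and Yampolsky \cite{AY}.
The pieces are shown to shrink by tableaux, after a case analysis that finds a non-degenerate annulus.
They are then compared, in four cases, with a second partition into cells.
The argument is written for accumulation points of non-periodic parameter rays,
and the pre-periodic case is referred to the mating criterion.
Dudko's later description of the whole family \cite{D} also rests on puzzles and parameter puzzles.

Our proof starts from the hypothesis $-1\in\d\Omega$ alone and includes the pre-periodic case.
Its main point is the inequality
$$
(\diam Q)^2\le \lambda_n\deg(f^n|_Q),\qquad \sum\lambda_n<\infty,
$$
for puzzle pieces $Q$ of depth $n$.
It holds when the critical orbit stays away from a certain fixed point,
and it needs no annuli, because $\lambda_n$ is an area in the Fatou set.
In the opposite case, pullbacks of bounded degree suffice.
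We only apply these facts to continua all of whose images are small.
Such a continuum cannot pass through a repelling fixed point, so no separate shrinking
argument is needed at the vertices of the puzzle, and none for the cells.
A second area estimate produces the puzzle.
The geometry of the parameter plane is reduced to one straight segment,
and no quasi-conformal maps are used.

\subsection{Attributions}
Bubble rays are due to Luo \cite{Luo}, and our puzzle is that of \cite{AY,T}.
The cells come from \cite{T}, and the function $\xi_0$ below is the distribution function
of the blow-up measure introduced there.
The count of children in Proposition \ref{degrees} is the combinatorial core of the
Branner--Hubbard--Yoccoz argument \cite{BH,MLC}.
Summing areas of disjoint preimages is the classical way to bound a Poincar\'e series,
and area estimates for the edges of coding trees appear in \cite{PS}.
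Lemma \ref{tails} is an easy case of an estimate in \cite{DPU}.
The use of bounded degree follows \cite{CJY}, and the use of Hurwitz's theorem follows \cite{MSS}.
Proposition \ref{cw} is continuum-wise expansiveness in the sense of Kato \cite{K}.
The curve in Subsection \ref{ss_cells} is built by de Rham's method \cite{dR}.

Besides textbook function theory and holomorphic dynamics \cite{M}, we quote one result,
\cite[Lemma 8.1]{MQ}: {\em if all critical values of a rational map lie in one Fatou component,
then its Julia set is totally disconnected}.

\section{Rays and pullbacks}

{\footnotesize This section fixes the notation and collects three elementary lemmas.}

\subsection{B\"ottcher coordinates}
We write $f^n$ for iterates and $D(z,r)$ for round disks.
Diameters are Euclidean unless stated otherwise.
A {\em pullback} of a set is a component of an iterated preimage.
The map $f$ is a double covering branched over $0$ and $v=-a$, with deck transformation
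$\iota(z)=-2-z$.
In particular, a domain containing $0$ or $v$ has connected preimage.

Since $\Omega_0\ne\Omega_\infty$, the quoted result gives
\begin{equation}\label{notin}
v\notin\Omega_0\quad\text{for every }a.
\end{equation}
Let $\Ec$ be the open set of parameters with $-1\in\Omega$, or, equivalently, with $v\in\Omega_\infty$.
It contains all $a$ with $|a|\ge10$, because then $|f^2(z)|>2|z|$ for $|z|\ge|a|$.

The symbol $*$ stands for $0$ or $\infty$.
For large $\Im w$, B\"ottcher's theorem gives unique maps $\psi_*(w)$, univalent as functions
of $e^{2\pi iw}$, such that $\psi_*(i\infty)=*$ and
\begin{equation}\label{bottcher}
f\psi_0(w)=\psi_\infty(w),\qquad f\psi_\infty(w)=\psi_0(2w),\qquad
\iota\psi_\infty(w)=\psi_\infty(w+1/2).
\end{equation}
They depend holomorphically on the parameter, which we sometimes show as a superscript.
By lifting, they extend downwards along vertical lines; the only obstacle is that
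$\psi_\infty$ may take the value $v$.
The images of these lines, and their unbranched lifts, are called {\em rays}.
We call $\Re w$ the {\em angle} and $\Im w$ the {\em height}.
Distinct rays are disjoint.
If $a\notin\Ec$, then $\psi_*$ is defined for all $\Im w>0$ and uniformizes $\Omega_*$,
and $\Omega_{-2}=\iota\Omega_0$ is a third Fatou component.

Suppose that $a\notin\Ec$ and that $f$ has no parabolic cycle.
Then periodic rays land at repelling periodic points.
The only cycle of period two is $\{0,\infty\}$, so the two rays of angle zero land
at a common repelling fixed point $\omega$.
Put $\omega'=\iota\omega\ne\omega$, and let $\ell$ be the local inverse of $f$ that fixes $\omega$.
A ray of dyadic angle $\theta$ lands at an iterated preimage of $\omega$, denoted by $\psi_*(\theta)$.

\subsection{Three lemmas}

\begin{lemma}\label{persist}
Let $c_0,c_1,\dots$ be continuous maps from a segment or a closed disk to the sphere,
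with $f_a\circ c_{j+1}=c_j$.
Suppose that they omit the critical values and converge uniformly to a repelling cycle.
Let $c^b_0$ depend continuously on $b$, with $c_0^a=c_0$.
Then, for $b$ near $a$, there are successive $f_b$-lifts $c_j^b$ of $c_0^b$ that omit the critical
values and converge to the continuation of the cycle.
As $b\to a$, they tend to $c_j$ uniformly in $j$.
\end{lemma}

\begin{proof}
Finitely many unbranched lifts depend continuously on $b$.
From some step on, we lift by the inverse branches along the cycle.
These contract a fixed neighborhood of the cycle, uniformly in $b$.
\end{proof}

\begin{lemma}\label{blaschke}
Let $h:W\to D(z,r)$ be a proper holomorphic map of degree at most $d$,
where $W$ is simply connected, and let $0<\kappa<1$.
A connected set mapped into $\ol D(z,\kappa r)$ has hyperbolic diameter at most
$4d\operatorname{artanh}\kappa^{1/d}$ in $W$.
\end{lemma}

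\begin{proof}
After uniformization, $h$ is a Blaschke product.
Where $|h|\le\kappa$, one of its factors has modulus at most $\kappa^{1/d}$.
So the set is covered by $d$ hyperbolic disks of radius $2\operatorname{artanh}\kappa^{1/d}$.
\end{proof}

\begin{lemma}\label{tails}
Suppose that $a\notin\Ec$ and that $f$ has no parabolic cycle.
There is a constant $M$ such that, for all $n\ge1$, every lift under $f^n$ of either arc
$\{\iota\psi_*(it):0\le t\le e^{-Mn}\}$ has diameter at most $2^{-n}$.
\end{lemma}

\begin{proof}
Let $D=D(\omega',e^{-M_1n})$.
If $M_1$ is large, then $f(D),\dots,f^n(D)$ stay near $\omega$ and miss $D$.
Hence $f^j(-1)\in D$ for at most one $j\le n$.
Every component of $f^{-n}(D)$ is therefore a disk mapped with degree at most two.
These disks lie in a fixed bounded set, so their Euclidean metrics are bounded by a fixed multiple
of their hyperbolic metrics.
By Lemma \ref{blaschke}, a connected set mapped by $f^n$ into $D(\omega',e^{-M_2n})$
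has diameter at most $2^{-n}$, if $M_2$ is large.
Finally, $|\iota\psi_*(it)-\omega'|$ decays at least as a positive power of $t$,
since $\omega$ is repelling.
\end{proof}

\section{Bubble rays}

{\footnotesize We find a periodic chain of Fatou components that converges to a fixed point.}

\subsection{Rays of small angle}
Call $a$ {\em regular} if $f_a$ has no parabolic cycle, and the orbit of $-1$ neither converges
to an attracting cycle nor contains $\omega$.
Let $S$ consist of $i\infty$, the cone $0\le\Re w\le\Im w$, and the half-lines
$2^{-k}+i[0,\infty)$, $k\ge1$.

\begin{lemma}\label{S}
Let $a$ be regular.
For $b$ near $a$, the maps $\psi^b_*$ extend continuously to $S$ and omit the critical value $-b$ there.
As $b\to a$, they converge to $\psi^a_*$ uniformly on $S$.
\end{lemma}

\begin{proof}
First let $b=a$.
Only continuity at $0$ is in question, and by (\ref{bottcher}) it suffices to treat $\psi_\infty$.
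In the cone, continuity is clear, since the cone is within bounded hyperbolic distance of the imaginary axis.
It remains to show that the paths
$$
T_k(u)=\psi_\infty\big(2^{-k}(1+ie^{-u})\big),\qquad 0\le u\le\infty,
$$
tend to $\omega$ as $k\to\infty$.
Their initial points do.
Let $D$ be a small disk around $\omega$ with $\ell(\ol D)\subset D$, and let $k$ be large.
Then $T_{k+1}=\ell^2\circ T_k$ until $T_k$ leaves $D$, so we are done if some $T_k$ stays in $D$.

Otherwise, let $u_k$ be the first exit time.
Between the times $u_k$ and $u_{k+1}$, the path $T_{k+1}$ travels from $\ell^2(\d D)$ to $\d D$.
Its hyperbolic speed is bounded, so its Euclidean speed tends to zero uniformly as $k\to\infty$.
Thus $u_{k+1}-u_k\to\infty$.
On the other hand, $f^{2k}T_{k+1}(u)=\iota\psi_\infty(ie^{-u}/2)$, so Lemma \ref{tails}
gives $u_k=O(k)$.
This is a contradiction.

For nearby $b$, apply Lemma \ref{persist} to the sequence
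$\psi_\infty(w),\psi_0(w),\psi_\infty(w/2),\psi_0(w/2),\dots$.
First let $w$ range over the part $1\le\Im w\le2$ of the cone.
Then let it range over $1/2+i[0,1]$, where $\psi_\infty(w)=\iota\psi_\infty(w-1/2)$.
\end{proof}

\subsection{Landing}
Fix $m\ge2$ and put $q=2m-1$.
Define $y_0,\dots,y_q$ by
$$
y_0=\omega,\qquad y_{2k-1}=\psi_\infty(2^{-k}),\qquad y_{2k}=\psi_0(2^{-k}).
$$
Then $y_1=\omega'$ and $f(y_{j+1})=y_j$.
Let $c$ be the path in $S$ that goes from $0$ up to $i\infty$ and down to $2^{-m}$.
The path $e_0=\psi_\infty\circ c$ joins $y_0$ to $y_q$.
Inductively, let $e_j$ be the lift of $e_{j-1}$ starting at $y_j$, and let $y_{j+q}$ be its end.
The chain $e_q,e_{2q},e_{3q},\dots$ is the {\em $m$-th bubble ray}.

For a regular parameter, all these lifts are unbranched.
The point $y_j$ needs exactly $j$ steps to reach $\omega$.
Apart from its ends, $e_j$ lies in a Fatou component $B_j$ that needs exactly $j$ steps to reach $\Omega$.
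So the points $y_j$ are distinct, and so are the components $B_j$.

\begin{prop}\label{land}
For a regular parameter, the paths $e_q,e_{2q},\dots$ converge uniformly to a repelling fixed point of $f^q$.
\end{prop}

\begin{proof}
In this proof, $j$ runs through the positive multiples of $q$.
Around each repelling fixed point of $f^q$, choose a disk on which $f^q$ is injective
and which the local inverse contracts into itself.
If some $e_j$ lies in such a disk, then $e_{j+q},e_{j+2q},\dots$ are its images under the local inverse,
and we are done.
Assume that this never happens.

Since $q$ is odd and the parameter is regular, the other fixed points of $f^q$ are irrationally indifferent.
Let $\rho(z)$ be the minimum of $1$ and the distances from $z$ to these points.
The path $e_j$ joins $x_j=y_{j+q}$ to $f^q(x_j)$.
All fixed points of $f^q$ are simple, so our assumption gives a constant $0<\kappa<1/4$ with
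$$
\diam e_j\ge 8r_j,\qquad\text{where } r_j=\kappa\rho(x_j).
$$

An irrationally indifferent point is formally linearizable.
So, for every $k$, it has a local coordinate $\zeta$ with $|\zeta\circ f^q|\le|\zeta|+|\zeta|^{k+1}$.
An orbit starting at a small distance $\rho$ from the point thus needs at least
${\rm const}\cdot\rho^{-k}$ steps to leave its neighborhood.
Since $f^{j+q}(x_j)=\omega$ and $k$ is arbitrary,
\begin{equation}\label{slow}
\log(1/r_j)=o(\log j).
\end{equation}

By Lemma \ref{tails}, the path $e_j$ consists of two tails of diameter $O(2^{-j})$ and a middle part
of hyperbolic length $O(j)$ in $B_j$.
By (\ref{slow}), the middle part crosses the annulus $r_j<|z-x_j|<2r_j$ when $j$ is large.
Let $A_j$ be the part of $B_j$ in this annulus, and let $L(t)$ be the length of $B_j\cap\{|z-x_j|=t\}$.
Since $x_j\in\d B_j$, we have $\dist(z,\d B_j)\le L(|z-x_j|)$ for $z\in B_j$.
The Cauchy--Schwarz inequality and the Koebe bound for the hyperbolic metric give
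$$
r_j^2\le\int_{r_j}^{2r_j}L(t)\,dt\int_{r_j}^{2r_j}\frac{dt}{L(t)}\le\area(A_j)\cdot O(j).
$$
On $A_j$, the function $\rho$ is comparable to $r_j$, so $\iint_{A_j}\rho^{-2}\ge{\rm const}/j$.
The sets $A_j$ are disjoint.
Hence the integral of $\rho^{-2}$ over their union for $j\le n$ is at least ${\rm const}\cdot\log n$.
But this union lies in a fixed bounded set, and $\rho\ge\min_{j\le n}r_j$ on it.
So the integral is $O(\max_{j\le n}\log(1/r_j))=o(\log n)$, a contradiction.
\end{proof}

\subsection{Landing at a fixed point}

\begin{lemma}\label{exterior}
Let $a\in\ol\Ec$ be regular.
For $a$ or for $\ol a$, some bubble ray lands at a fixed point.
\end{lemma}

\begin{proof}
Take a sequence of parameters $b\in\Ec$ tending to $a$.
All objects below refer to $f=f_b$.
Write $v=\psi_\infty(\theta+it)$ with $|\theta|\le1/2$.
Passing to a subsequence, and to complex conjugates if necessary, we may assume that $\theta\ge0$.
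By Lemma \ref{S}, we have $2^{-m}<\theta<2^{1-m}$ for some $m=m(b)\ge2$.
We use this $m$, and allow $c$ to be any arc in $S$ from $0$ to $2^{-m}$.

{\em Step 1: if the paths $e_q,e_{2q},\dots$ converge to a repelling fixed point $z$ of $f^q$, then $f(z)=z$.}
Let $Y_0$ be the arc that runs from $0$ to $\infty$ along the zero rays, through $\omega$,
and then along the ray of angle $\theta$ to $v$.
Off $Y_0$, there is a branch $g$ of $f^{-1}$ with $g\psi_0(w)=\psi_\infty(w/2)$ for $0<\Re w<1$.
Along the left bank of $Y_0$, this branch fixes $\omega$ and interchanges the zero rays.
Hence $g\psi_\infty(w)=\psi_0(w)$ for $\theta<\Re w<1$.
Across the ray of angle $\theta$ the branches switch, so $g\psi_\infty(w)=\iota\psi_0(w)$
for $0<\Re w<\theta$.
These formulas show that $g(y_j)=y_{j+1}$ for $1\le j\le q$.

The set $Y=\bigcup_{k\ge0}f^k(Y_0)$ consists of $Y_0$ and of ray segments that are attached at
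$0$ and $\infty$ and shrink to these points.
It is a compact tree, and it meets $J$ only at $\omega$.
Its complement $U$ is a hyperbolic domain with $g(U)\subset U$.
The path $e_1=\iota\psi_0\circ c$ lies on rays from $-2$ and their end points, hence in $U$.
By induction, $e_{j+1}=g(e_j)$ and $y_{j+1}=g(y_j)$ for all $j\ge1$.
If $z\ne\omega$, then $z$ is an attracting fixed point of $g^q:U\to U$, and therefore its only fixed point.
Since $g(z)$ is also fixed by $g^q$, we get $g(z)=z$.

{\em Step 2: the numbers $m(b)$ are bounded.}
Suppose that $m(b)\to\infty$ along a subsequence.
Fix a small disk $D\ni\omega$ on which $f$ is injective and which $\ell$ contracts into itself,
uniformly in $b$.
By Lemma \ref{S}, there is $k$ independent of $b$ such that $y_k,\dots,y_q\in D$.
The branch $h_0$ of $f^{-k}$ taking $\omega$ to $y_k$ is defined on a disk $D'\ni\omega$
independent of $b$, and maps it into $D-\{\omega\}$.
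The branch $h=\ell^{q-k}\circ h_0$ of $f^{-q}$ takes $\omega$ to $y_q$,
and $h(D')\Subset D'$ for large $m$.

Let $c$ be the broken line with vertices $0$, $2^{-m}(1+i)$, $2^{-m}$.
By Lemma \ref{S}, we have $e_0\subset D'$ for large $m$.
Then $e_{jq}=h^j(e_0)$, and these paths converge to the attracting fixed point of $h$,
which lies in $D-\{\omega\}$.
This contradicts Step 1, because $\omega$ is the only fixed point of $f$ in $D$.

We may thus assume that $m$ is constant.
By Proposition \ref{land} and Lemma \ref{persist}, the $m$-th bubble ray of $f_b$ lands at a
repelling point that tends to the landing point for $f_a$.
By Step 1, these points are fixed.
\end{proof}

\begin{prop}\label{alpha}
Suppose that $-1\in\d\Omega$ and that the orbit of $-1$ does not contain $\omega$.
For $a$ or for $\ol a$, some bubble ray lands at a repelling fixed point.
\end{prop}

\begin{proof}
Every attracting or parabolic basin contains a critical point, so $a$ is regular.
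By Lemma \ref{exterior}, we may assume that $a$ lies in a component $W$ of $\C-\{0\}-\ol\Ec$.
Choose $w_k$ with $\psi_*^a(w_k)\to-1$.
The functions $b\mapsto\psi^b_*(w_k)$ are holomorphic on $W$ and omit $0$ and $-1$.
By the theorems of Montel and Hurwitz, they converge to the constant $-1$.
Thus $-1\in\d\Omega$ throughout $W$.

Only countably many maps $f_b$ have a parabolic cycle or eventually send $-1$ to a fixed point:
these are countably many algebraic conditions, and all fail on $\Ec$.
Join $a$ to a point of $\Ec$ by a segment that, after leaving $a$, avoids these parameters and $0$.
Let $a'$ be its first point in $\ol\Ec$.
Convergence to an attracting cycle is an open condition, so all points of $[a,a']$ are regular.
By Proposition \ref{land} and Lemma \ref{persist}, the landing point of each bubble ray
moves along $[a,a']$ as a repelling periodic point, and so keeps its period.
The same holds on the conjugate segment.
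Now apply Lemma \ref{exterior} to $a'$.
\end{proof}

\section{Puzzles and shrinking of pullbacks}

{\footnotesize From now on, $-1\in\d\Omega$. We prove that pullbacks of small continua shrink uniformly.}

\medskip
Let $P\subset\d\Omega$ be the closure of the orbit of $v$.
Let $\Delta$ be the union of the two closed disks $\psi_*(\{\Im w\ge1\})$, centers included.
In Subsections \ref{ss_puzzle}--\ref{ss_degrees}, we assume that the orbit of $-1$
does not contain $\omega$.
Replacing $a$ with $\ol a$ if necessary, we then have a bubble ray landing at a repelling fixed point $\alpha$.

\subsection{Puzzle}\label{ss_puzzle}
Let $\Gamma_0$ be the arc from $0$ to $\infty$ formed by the zero rays and $\omega$.
For $1\le j\le q$, let $\Gamma_j$ follow the ray from $\infty$ (for odd $j$) or from $0$
(for even $j$) to $y_j$, and then $e_j,e_{j+q},\dots$ to $\alpha$.
We have $\alpha\ne\omega$.
Indeed, near $\omega$ the odd iterate $f^q$ interchanges the two sides of $\Gamma_0$,
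whereas it preserves the germ of $\Gamma_q$ at $\alpha$.
So $\Gamma_0,\dots,\Gamma_q$ are arcs that meet only at their ends.
They form a triangle with multiple edges and with corners $0$, $\infty$, $\alpha$.

\begin{lemma}\label{V}
The curve $\Gamma_q\cup\Gamma_{q-2}$ bounds a Jordan domain $V\ni v$ such that
$V\cap\ol\Omega_0=\emptyset$ and $\omega\notin\ol V$.
In particular, $v\in\d\Omega_\infty$.
Moreover, $\alpha\notin\ol\Omega$.
\end{lemma}

\begin{proof}
The point $v$ is not periodic, since its only preimage is a critical point in $J$.
So the curve avoids both critical values.
Its lift through $\alpha$ runs from $-2$ along $\Gamma_1$, and then along $\Gamma_{q-1}$ to $0$.
This lift is not closed, so the curve separates $v$ from $0$.
The curve misses the connected set $\Omega_0\cup\{\omega\}$, and the first claim follows.

The map $f$ permutes the $q$ arcs at $\alpha$ cyclically, and hence also the $q$ sectors between them.
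One sector lies in $V$.
A point of $\Omega$ close enough to $\alpha$ would visit this sector at two times
differing by the odd number $q$.
At one of them it would lie in $\Omega_0$, which is impossible.
\end{proof}

The set $Z=\Delta\cup\Gamma_0\cup\dots\cup\Gamma_q$ is forward invariant.
A {\em piece of depth $n$} is a component of the complement of $f^{-n}(Z)$.
Our triangle has no cut point.
So each piece of depth zero is a Jordan domain containing at most one component of $\Omega_\infty-Z$.
All pieces avoid $0$, so they are topological disks; any two are nested or disjoint.
For a piece $Q$ of depth $n$, let $d(Q)$ be the degree of $f^n$ on $Q$.
Then $d(Q)=2^k$, where $k$ is the number of pieces among $f(Q),\dots,f^n(Q)$ that contain $v$.

Call the iterated preimages of $\omega$ and $\alpha$ {\em vertices}.
Any other point $z\in J$ lies in a piece $Q_n(z)$ of each depth $n$.
By Lemma \ref{V}, we have $\alpha\notin P$, and $v$ is not a vertex.

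\subsection{The area estimate}

\begin{prop}\label{area}
If $\omega\notin P$, then there are numbers $\lambda_n$ with $\sum\lambda_n<\infty$ such that
$(\diam Q)^2\le\lambda_n\,d(Q)$ for every piece $Q$ of depth $n$.
\end{prop}

\begin{proof}
It suffices to treat the pullbacks $Q$ of one piece of depth zero.
View its boundary as a loop $\gamma$ based at a point $x\in\d\Delta$.
This loop avoids the post-critical set $P\cup\{0,\infty\}$.
Take a disk $D$ around $x$ so small that the sets $f^{-n}(D)$ are pairwise disjoint and uniformly bounded.
The sum of their areas is finite.

Cover $\gamma$ by a finite chain of disks whose doubles avoid the post-critical set.
By the Koebe distortion theorem, the lift of $\gamma$ starting at $x'\in f^{-n}(x)$ has diameter
$O(|(f^n)'(x')|^{-1})$.
The square of this diameter is thus at most a constant times the area of the pullback of $D$ around $x'$.
The curve $\d Q$ consists of $d(Q)$ such lifts with distinct starting points.
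By the Cauchy--Schwarz inequality,
$(\diam Q)^2\le{\rm const}\cdot d(Q)\area f^{-n}(D)$.
\end{proof}

\begin{lemma}\label{nonper}
There is no $p\ge1$ such that $f^p(v)\in Q_n(v)$ for all $n$.
\end{lemma}

\begin{proof}
Suppose that there is, and take the least such $p$.
Then $f^p(Q_{n+p}(v))=Q_n(v)$, and the $f^p$-orbit of $v$ stays in $Q_0(v)\subset V$.
By Lemma \ref{V}, the number $p$ is even and $\omega\notin P$.

Call a component of $\Omega_\infty-f^{-2k}(Z)$ a {\em box of depth $2k$}.
In the coordinate $w$, it is a rectangle of height $2^{-k}$ and of comparable width,
resting on the real axis.
The map $f^2$ sends boxes of positive depth bijectively onto boxes.
We claim that a piece $Q$ of depth $2k$ contains at most one box of that depth.
This is known for $k=0$.
By induction, two boxes in $Q$ would have the same image under $f^2$, so $\iota$ would interchange them.
Then $f$ is not injective on $Q$, whence $v\in f(Q)\subset V$.
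But $f(Q)$ meets $\Omega_0$, contrary to Lemma \ref{V}.

Let $X_n$ be the box in $Q_{np}(v)$, and let $c_n$ be its center.
Then $X_{n+1}\subset X_n=f^p(X_{n+1})$.
The points $c_n$ and $f^p(c_n)=c_{n-1}$ are at bounded hyperbolic distance in $\Omega_\infty$
and approach its boundary, so $|f^p(c_n)-c_n|\to0$.

Let $z\in\Omega_\infty$ tend to $v$, avoiding the dyadic rays.
Let $n$ be the last index with $z\in X_n$; then $n\to\infty$.
Either $z$ is within bounded hyperbolic distance of $c_n$, or it lies in a box
$X\subset X_n$ of depth $(n+1)p$ other than $X_{n+1}$.
In the second case, let $Q\subset Q_{np}(v)$ be the piece of depth $(n+1)p$ containing $X$,
and let $j\le np$.
If $p$ divides $j$, then $f^j(Q)$ contains the box $f^j(X)\ne f^j(X_{n+1})$, so it misses $v$.
If not, then $f^j(Q)\subset Q_{np-j}(f^j(v))$.
By the minimality of $p$, this piece misses $v$ once $np-j$ exceeds a constant.
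So $d(Q)$ is bounded, and $\diam X\to0$ by Proposition \ref{area}.
The center of $X$ is within bounded hyperbolic distance of $c_n$.

In both cases $|z-c_n|\to0$.
It follows that $f^p(v)=v$, which is impossible.
\end{proof}

\subsection{Degrees}\label{ss_degrees}

\begin{prop}\label{degrees}
If $z\in J$ is not a vertex, then $\sum_n1/d(Q_n(z))=\infty$.
If, in addition, $\omega\in P$, then $d(Q_n(z))$ is bounded along a subsequence.
\end{prop}

\begin{proof}
Let $\tau(n)$ be the depth of the first piece containing $v$ among
$Q_n(z),\dots,f^n(Q_n(z))$, and put $\tau(n)=0$ if there is none.
Then $d(Q_n(z))\le2d(Q_{\tau(n)}(v))$ and $\tau(n+1)\le\tau(n)+1$.
So $\tau$ is bounded or takes all large values, and it suffices to treat $z=v$.
Write $Q_n=Q_n(v)$.

We use the following remark on first entries.
Suppose that the orbit of $v$ first enters a piece $Q$ of depth $k$ at time $t$.
Then $f^j(Q_{k+t})$ misses $v$ for $0<j\le t$, since otherwise $f^{t-j}(v)\in Q$.

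If $\omega\in P$, then for every $k$ the orbit enters a piece $Q$ of depth $k$ with $\omega\in\ol Q$.
No image of $Q$ contains $v$, because $\omega\notin\ol V$.
By the remark, $d(Q_{k+t})=1$.
This proves the second claim.

If the orbit visits some $Q_k$ only finitely often, then $d(Q_n)$ is bounded, and the first claim holds.
Assume the contrary.
Call $n>k$ a {\em child} of $k$ if $Q_k$ is the first of the pieces $f(Q_n),f^2(Q_n),\dots$
to contain $v$.
Then $d(Q_n)=2d(Q_k)$, and $n$ determines $k$.
It suffices to show that each $k$ has two children, for then every generation of descendants of $0$
contributes at least $1$ to the series.

Let $0=t_0<t_1<\dots$ be the times at which the orbit visits $Q_k$.
Let $R_i$ be the piece of depth $k+t_{i+1}-t_i$ containing $f^{t_i}(v)$.
All points of $R_i$ first return to $Q_k$ at the same time, and the return map $R_i\to Q_k$
is a double covering branched over $v$.
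If $R_i$ differs from $R_0,\dots,R_{i-1}$, then $t_i$ is the time of first entry into $R_i$,
and $k+t_{i+1}$ is a child of $k$ by the remark.
So there are two children, unless all $R_i$ coincide.

In that case, put $p=t_1$.
The $f^p$-orbit of $v$ stays in $R_0$.
If it lies in $Q_n$, $n\ge k$, then it also lies in $R_0\cap f^{-p}(Q_n)$.
This set is connected, because $Q_n$ contains the branch value, so it equals $Q_{n+p}$.
By induction, $f^p(v)\in Q_n$ for all $n$, contrary to Lemma \ref{nonper}.
\end{proof}

\subsection{Small continua}
We now allow the orbit of $-1$ to contain $\omega$.

\begin{prop}\label{cw}
There is $\eps>0$ such that every continuum $K\subset J$ with $\diam f^n(K)\le\eps$
for all $n\ge0$ is a point.
\end{prop}

\begin{proof}
Assume that $K$ is not a point.

{\em Case 1: $\omega\notin P$.}
A non-degenerate continuum through a repelling fixed point grows to a definite size under iteration.
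So, for small $\eps$, the set $K$ contains no vertex.
Hence $K\subset Q_n(z)$ for $z\in K$ and all $n$.
Proposition \ref{area} gives $(\diam K)^2\sum1/d(Q_n(z))<\infty$, contrary to Proposition \ref{degrees}.

{\em Case 2: $\omega\in P$.}
We will find a small $\eta>0$ with the following property.
For all but countably many $z\in J$, the degree of $f^n$ on the pullback $W_n\ni z$ of
$D(f^n(z),\eta)$ is bounded along a subsequence.
This suffices.
Indeed, put $\eps=\eta/2$ and take such a point $z$ in $K$.
The sets $W_n$ are disks, since the pullbacks avoid $0$.
By Lemma \ref{blaschke}, the hyperbolic diameter of $K$ in $W_n$ is bounded along the subsequence.
But $\dist(z,\d W_n)\to0$, because $z\in J$.
By the Koebe theorem, $K$ is a point.

If the orbit of $-1$ contains $\omega$, then $P$ is finite.
A small disk contains at most one point of $P$, so its pullbacks have degree at most two.

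Otherwise, we have the puzzle.
Fix a disk $D_\alpha\ni\alpha$ whose closure avoids $P\cup\{0,\infty\}$.
If the orbit of $z$ visits $D_\alpha$ infinitely often, we get univalent pullbacks.
So let $z$ be a non-vertex whose orbit eventually stays outside $D_\alpha$.
The set $Z\cap J-D_\alpha$ is finite, and some iterate $f^l$ sends it to $\omega$.
Fix a small disk $D$ around $\omega$ such that $\ol D\cap Z\cap J=\{\omega\}$
and $\ell$ contracts the double of $D$.
By compactness, the following holds for small $\eta$.
Every point of $J-D_\alpha$ within distance $\eta$ of $Z$ is sent into $D$ by $f^l$,
and no point of $J\cap\ol D-\ell(D)$ is within distance $\eta$ of $Z$.

Let $x=f^n(z)\notin D_\alpha$.
If $\dist(x,Z)>\eta$, put $k=0$.
If not, let $k\ge l$ be the first time with $f^k(x)\in D-\ell(D)$.
In both cases $D(f^k(x),\eta)$ avoids $Z$.
Its pullback to $x$ therefore lies in $Q_0(x)$.
This pullback has degree at most $2^l$, since all steps but at most $l$ use the branch $\ell$.
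Thus the degree on $W_{n+k}$ is at most $2^ld(Q_n(z))$, and Proposition \ref{degrees} finishes the proof.
\end{proof}

Let $N$ be the closure of the full basin of $\{0,\infty\}$, with the interior of $\Delta$ removed.
Then $N$ is compact, $f^{-1}(N)\subset N$, and $\bigcap f^{-n}(N)=J$.

\begin{cor}\label{shrink}
There are $\delta>0$ and numbers $\delta_n\to0$ with the following property.
If $E$ is a continuum, $f^n(E)\subset N$ and $\diam f^n(E)\le\delta$, then $\diam E\le\delta_n$.
\end{cor}

\begin{proof}
First, for small $\delta$, all such $E$ have diameter at most $\eps$.
Otherwise, there are examples $E_i$ with $\diam f^{n_i}(E_i)\to0$.
Replace $E_i$ by its last image, before time $n_i$, of diameter greater than $\eps$.
Let $K$ be a Hausdorff limit of these sets.
No iterate maps $K$ to a point, so the remaining times tend to infinity.
Then $K\subset J$, and $f(K)$ contradicts Proposition \ref{cw}.

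Fix this $\delta$.
If examples with $n\to\infty$ had diameters bounded below, then a Hausdorff limit
of them would again contradict Proposition \ref{cw}.
\end{proof}

\section{Topological models}

{\footnotesize Both theorems are now deduced from Corollary \ref{shrink}.
We parameterize the Julia set by the circle and extend the parameterization over the gaps.}

\subsection{The immediate basin}

\begin{lemma}\label{order}
Let $0\in\Theta\subset\R/\Z$.
If the doubling maps $\Theta$ injectively into itself and preserves its cyclic order, then $\Theta=\{0\}$.
\end{lemma}

\begin{proof}
The orbit of a nonzero point of $\Theta$ would be strictly monotone in $(0,1)$.
It would converge to a fixed point of the doubling without hitting it, which is impossible.
\end{proof}

\begin{prop}\label{basin}
The domains $\Omega_0$ and $\Omega_\infty$ are Jordan domains whose closures meet only at $\omega$,
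and $-1\notin\ol\Omega_\infty$.
\end{prop}

\begin{proof}
{\em Step 1: the maps $\psi_*$ extend continuously to $\R$.}
Choose $k\ge1$ with $\delta_{2k}\le\delta/2$.
Choose $t<1$ so small that all ray segments in $\Omega$ between the heights $t$ and $2^{-k}t$
have diameter at most $\delta/2$.
A segment between the heights $t$ and $2^{-(j+1)k}t$ consists of one of these and of an
$f^{2k}$-lift of a segment between $t$ and $2^{-jk}t$.
By induction, all of them have diameter at most $\delta$.
So all segments below the height $2^{-n}t$ have diameter at most $\delta_{2n}$,
and the rays converge uniformly.

{\em Step 2: $v\notin\ol\Omega_0$, and hence $-1\notin\ol\Omega_\infty$.}
By Lemma \ref{V}, we may assume that the orbit of $v$ contains $\omega$.
Suppose that $v=\psi_0(\theta)$.
Since $f^2$ is conformal at $\omega$, Lemma \ref{order} applies to the angles of the rays
in $\Omega_0$ landing there.
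So $\theta$ is dyadic.
By Lemma \ref{persist}, the closed zero rays persist for $b$ near $a$.
So does the closed ray of angle $\theta$, which is obtained from them by finitely many unbranched lifts.
The holomorphic functions $b\mapsto\psi_0^b(\theta+it)+b$, $t>0$, have no zeros by (\ref{notin}).
Their uniform limit as $t\to0$ vanishes at $a$, and so vanishes identically.
Then a fixed iterate of $f_b$ sends $-1$ to a fixed point for all $b$ near $a$, and hence for all $b$.
This is false on $\Ec$.

{\em Step 3: the maps $\psi_*$ are injective on $\R/\Z$.}
Let $W$ be the component of the complement of $\ol\Omega_0$ that contains $\Omega_\infty$.
It contains $v$, so $f^{-1}(W)$ is connected.
This preimage contains $0$, so $f^{-2}(W)$ is connected too.
The latter set contains $\infty$ and avoids $\ol\Omega_0$, so $f^{-2}(W)\subset W$.
Hence $J$ lies in the closure of $W$, and in the closure of $f^{-1}(W)$.
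Two rays of $\Omega_0$ or of $\Omega_\infty$ with a common landing point would form a Jordan curve
avoiding $W$ or $f^{-1}(W)$, respectively.
But such a curve has points of $J$ on both sides, since $\psi_*$ is not constant on any interval.

{\em Step 4.}
The set $E=\d\Omega_0\cap\d\Omega_\infty$ is forward invariant.
The two Jordan domains induce opposite cyclic orders on it.
The map $f:\d\Omega_0\to\d\Omega_\infty$ is an orientation preserving homeomorphism.
So $f^2$ is injective on $E$ and preserves its cyclic order.
By Lemma \ref{order}, we have $E=\{\omega\}$.
\end{proof}

We can now put $H(e^{2\pi iw})=\psi_0(w)$, so that $-1=\psi_0(\theta_0)$.
The angle $\theta_0$ is not periodic under the doubling, because $-1$ is not periodic.

\subsection{Cells and a proof of Theorem \ref{A}}\label{ss_cells}
Cut the complement of $\Omega$ at $\omega$.
The result is a closed disk $C$, in which $\omega$ is replaced by two points
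$$
\omega_0=\psi_0(0)=\psi_\infty(1),\qquad\omega_1=\psi_0(1)=\psi_\infty(0).
$$
The disk $\ol\Omega_{-2}$ meets $\ol\Omega_\infty$ only at $\omega'$.
It meets $\ol\Omega_0$ only at $-1$, since $f$ is injective on $\ol\Omega_0$.
So $C-\Omega_{-2}$ is the union of two closed disks $C_0\ni\omega_0$ and $C_1\ni\omega_1$,
with $C_0\cap C_1=\{\omega',-1\}$.
By Carath\'eodory's theorem, the two branches of $f^{-1}$ on the interior of $C$ extend to
homeomorphisms $g_i:C\to C_i$.
For $0\le\theta\le1$, formulas (\ref{bottcher}) give
\begin{equation}\label{rules}
\begin{aligned}
g_0\psi_\infty(\theta)&=\psi_0(\theta)\quad(\theta\le\theta_0),&\qquad
g_0\psi_0(\theta)&=\psi_\infty((\theta+1)/2),\\
g_1\psi_\infty(\theta)&=\psi_0(\theta)\quad(\theta>\theta_0),&\qquad
g_1\psi_0(\theta)&=\psi_\infty(\theta/2).
\end{aligned}
\end{equation}
In particular, $g_i(\omega_{1-i})=\omega_i$ and $g_i(\omega_i)=\omega'$.

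For a binary word $u=u_1\dots u_n$, put $g_u=g_{u_1}\circ\dots\circ g_{u_n}$.
The sets $g_u(C)$ are the {\em cells of depth $n$}.
The curve $\d C$ is a finite union of arcs in $J$ of diameter at most $\delta$.
By Corollary \ref{shrink}, the cells of depth $n$ have diameter $O(\delta_n)$.

The inverse branches of $x\mapsto-2x$ on $[0,1]$ are $h_0(x)=(1-x)/2$ and $h_1(x)=1-x/2$.
Define $h_u$ in the same way as $g_u$.
Take any path $\phi_0:[0,1]\to C$ from $\omega_0$ to $\omega_1$, and define $\phi_{n+1}$ by
$\phi_{n+1}\circ h_i=g_i\circ\phi_n$.
This is again a path from $\omega_0$ to $\omega_1$, as its halves meet at $\omega'$.
For $n\ge|u|$, the path $\phi_n$ maps $h_u[0,1]$ into $g_u(C)$.
Hence the paths converge uniformly to a path $\phi$ with
$$
\phi\circ h_i=g_i\circ\phi.
$$

The dense set of points $h_u(0)$ goes to iterated preimages of $\omega$, so the image of $\phi$ lies in $J$.
A point that belongs to cells of all depths is in the image, since the image meets every cell.
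Any other point belongs to one of the disjoint disks $\Omega_0$, $\Omega_\infty$, $g_u(\Omega_{-2})$.
So these disks are all the Fatou components, and $J$ is the image of $\phi$.
A continuous image of a segment is locally connected.
Together with Proposition \ref{basin}, this proves Theorem \ref{A}.
\qed

\subsection{The lamination}
For real $\theta$, put
$$
\xi_0(\theta)=\sum_{m=0}^\infty\frac{\lceil2^m\theta-\theta_0\rceil}{2^{2m+1}},\qquad
\xi_\infty(\theta)=1-\frac{\xi_0(2\theta)}2=1-2\xi_0(\theta)+\lceil\theta-\theta_0\rceil.
$$
The function $\xi_0$ is strictly increasing, with $\xi_0(0)=0$ and $\xi_0(\theta+1)=\xi_0(\theta)+1$.
Since $\theta_0$ is not periodic, we have $\xi_0(\theta_0)=x_0$,
and the jump of $\xi_0$ at $\theta_0$ is the arc $\sigma_0$.
In particular, $0<x_0<1/2$.
Substitution shows that formulas (\ref{rules}) remain true with $h_i$ and $\xi_*$
in place of $g_i$ and $\psi_*$.

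\begin{prop}\label{fibers}
We have $\phi\circ\xi_*=\psi_*$ on $[0,1]$.
The fibers of $\phi:\R/\Z\to J$ are the pairs $\{h_u(x_0),h_u(x_0+1/2)\}$ and single points.
\end{prop}

\begin{proof}
Iterating the two versions of (\ref{rules}), we find arbitrarily long words $u$ with
$\xi_*(\theta)\in h_u[0,1]$ and $\psi_*(\theta)\in g_u(C)$.
This proves the first claim, and gives $\phi(x_0)=-1$.

Now view $\phi$ as a path in $C$.
The fiber over $z$ is the union of the sets $h_i(\phi^{-1}(g_i^{-1}z))$ over those $i$ for which $z\in C_i$.
There is only one such $i$, unless $z$ is $\omega'$ or $-1$.
If the orbit of $z$ avoids these two points, then the fiber has diameter at most $2^{-n}$
for every $n$, so it is a point.
This applies to $\omega_0$ and $\omega_1$.
Hence the fiber over $\omega'$ is the point $h_0(0)=h_1(1)$.
It follows that the fiber is a point whenever the orbit avoids $-1$, as the orbit of $v$ does.
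So the fiber over $-1$ is $\{x_0,x_0+1/2\}$, and the fiber over $g_u(-1)$ is its image under $h_u$.
\end{proof}

Let $K_*\subset\R/\Z$ be the closure of the image of $\xi_*$.
Let $G_0$ be the closed hyperbolic convex hull of $K_0$ inside the circle,
and $G_\infty$ that of $K_\infty$ outside.
The set $K_0+1/2$ lies in $\ol\sigma_0$ and contains its ends.
For each word $u$, let $G[u]$ be the closed convex hull of $h_u(K_0+1/2)$,
taken inside for even $|u|$ and outside for odd $|u|$.

\begin{prop}\label{gaps}
The lamination $2L(x_0)$ exists.
The closures of its gaps are the polygons $G_0$, $G_\infty$ and $G[u]$.
\end{prop}

\begin{proof}
The complementary arcs of $K_*$ are the jumps of $\xi_*$.
By (\ref{rules}), they are pullbacks of $\sigma_0$.
For $K_0$, there are $2^m$ of depth $2m$, for each $m\ge0$.
For $K_\infty$, there are $2^m$ of depth $2m-1$, for each $m\ge1$.
The half-turn permutes the pullbacks of each positive depth.
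So one side of $G[u]$ is the bridge over $h_u(\sigma_0)$.
The other sides are bridges over pullbacks inside this arc,
$2^m$ of them of depth $|u|+2m$, for each $m\ge1$.

Start with $G_0$ or $G_\infty$, attach to each free side the polygon $G[u]$ behind it, and repeat.
The sides obtained are pairwise disjoint.
The polygons fill the open disk, since only finitely many sides exceed any given size.
Let $n_k$ be the number of sides obtained of depth $2k$ in the inner disk,
or of depth $2k-1$ in the outer disk.
Then $n_k=2^k+\sum_{j<k}2^{k-j}n_j$, so $n_{k+1}=4n_k$.
The initial values are $n_0=1$ inside and $n_1=2$ outside.
Thus all $2^n$ bridges of each depth $n$ occur.
\end{proof}

\subsection{Proof of Theorem \ref{B}}\label{ss_B}
We construct a lamination map $s$ and an extension $\Phi$ of $\phi$ to the sphere
such that $\Phi\circ s=f\circ\Phi$.

{\em The periodic gaps.}
Identify $G_*$ with the closed disk $(\{\Im w\ge0\}/\Z)\cup\{i\infty\}$ by a homeomorphism
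that is the identity on $K_*$ and takes each side to the arc under it.
For $t>0$, the average
$$
\xi^t_*(\theta)=\frac1t\int_\theta^{\theta+t}\xi_*(x)\,dx
$$
defines a homeomorphism of the circle.
Put $\Phi(\xi_*^t(\theta)+it)=\psi_*(\theta+it)$.
This is a homeomorphism from the interior of $G_*$ onto $\Omega_*$.
As $t\to0$, the inverse of $\xi^t_*$ converges uniformly to the continuous monotone inverse of $\xi_*$.
So $\Phi$ extends continuously to $G_*$ and is constant on each side.
It agrees with $\phi$ on $K_*$ by Proposition \ref{fibers}.

In these two gaps, put $s=\Phi^{-1}\circ f\circ\Phi$.
On $G_\infty$, this is the map $x+it\mapsto-2x+2it$.
On $G_0$, it preserves $t$ and acts on $x$ by the homeomorphism $\xi^t_\infty\circ(\xi_0^t)^{-1}$.
This homeomorphism equals $-2x$ outside the arc $\xi_0^t[\theta_0-t,\theta_0]$,
which tends to $\ol\sigma_0$ as $t\to0$.
Since $\sigma_0$ has length $1/2$, the image of that arc shrinks to a point.
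Thus $s$ extends continuously to $G_0$ and $G_\infty$, and equals $-2x$ on $K_0$ and $K_\infty$.
It collapses the bridge over $\sigma_0$ and maps every other side homeomorphically onto a leaf.

{\em The other gaps.}
On $G[\emptyset]=-G_0$, put $s(z)=s(-z)$ and $\Phi(z)=\iota\Phi(-z)$.
On the circle, put $s(x)=-2x$ and $\Phi=\phi$.
Extend $s$ over each remaining leaf as a homeomorphism onto a leaf.
Then extend it over each $G[iu]$, $i=0,1$, as a homeomorphism onto $G[u]$,
and define $\Phi=g_i\circ\Phi\circ s$ there, by induction on $|u|$.
These definitions agree where they overlap, because $\Phi$ equals $\phi$ on the circle
and is constant on each closed leaf.
The diameters of the gaps, and of their images under $s$ and $\Phi$, tend to zero.
Hence $s$ and $\Phi$ are continuous on the sphere.

By construction, $\Phi\circ s=f\circ\Phi$.
The map $\Phi$ sends the gaps homeomorphically onto the Fatou components, one to each,
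and sends the rest of the sphere onto $J$.
By Proposition \ref{fibers}, its nontrivial fibers are exactly the closed leaves.
Therefore $\Phi$ descends to a homeomorphism from the quotient onto the sphere,
and this homeomorphism conjugates the map induced by $s$ to $f$.
\qed

\end{document}
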